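\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Proof of Ferromagnetic Kondo Screening for Interacting One-Dimensional Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single impurity Kondo problem in a Luttinger liquid is treated nonperturbatively, with forward and backward exchange and with no wall at the impurity. For charge exponents $0<K<K_*=0.6948\ldots$ it is proved that a spin $\frac12$ with isotropic ferromagnetic exchange is completely screened in an explicit interval of couplings that extends down to zero. Its autocorrelation function decays at least as a power of imaginary time, uniformly in the temperature, so that the zero-field magnetization and the Curie constant vanish. This establishes the screening conjectured by Furusaki and Nagaosa in that range of $K$, without integrability or fine tuning. A power-law lower bound on the Kondo scale follows. The range $K_*\le K<1$ remains open.
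\end{abstract}
\maketitle

A magnetic moment in a Fermi liquid is screened if its exchange coupling is antiferromagnetic and stays free if the coupling is ferromagnetic \cite{ayh}. Quantum wires and one-dimensional atomic gases, however, are Luttinger liquids \cite{ll}. In them a repulsive interaction, measured by a charge exponent $K<1$, enhances the backscattering of electrons from a local perturbation \cite{kf}. Exchange with a localized spin has a backward component whatever its sign, and so the sign rule of the Fermi liquid need not survive.

Lee and Toner \cite{lt} found that backward exchange makes the Kondo temperature a power of the coupling, $T_K\sim|J|^{2/(1-K)}$. Furusaki and Nagaosa \cite{fn} extrapolated the weak-coupling scaling equations and conjectured that the spin is screened even for ferromagnetic $J$. Conformal field theory restricts the possible fixed points \cite{fj}, but does not tell which one a given Hamiltonian reaches. Wang and Voit \cite{wv} applied the Bethe ansatz to the $\delta$-potential Fermi gas at two tuned combinations of ferromagnetic exchange and boundary potential. They reported a singlet ground state for one and a triplet for the other. Their impurity sits at a reflecting wall, so that no electron passes it at any energy. Later Bethe ansatz studies also require open ends or special couplings \cite{open,lb}.

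For the transmitting impurity of the original conjecture the question has remained unsettled. The Monte Carlo study of Egger and Komnik \cite{ek} is restricted to antiferromagnetic exchange. Kim {\it et al.} \cite{kim} argued from scaling equations that ferromagnetic exchange leads to a triplet. A recent density-matrix renormalization group calculation found no conclusive ferromagnetic screening \cite{maki}. In this letter we prove that the transmitting impurity is screened at every sufficiently weak ferromagnetic exchange when $K<0.694$. To our knowledge this is the first proof of a ferromagnetic Kondo effect in that model.

We start from the Hamiltonian of Refs.~\cite{lt,fn},
\begin{equation}
H=H_{\rm LL}+\sum_{\nu=F,B}\left[J^z_\nu S^zs^z_\nu+J_\nu^\perp(S^xs^x_\nu+S^ys^y_\nu)\right]-h\sigma^z .
\label{ferm}
\end{equation}
Here $H_{\rm LL}$ describes a spin-isotropic Luttinger liquid without bulk backscattering, $\sigma^z=2S^z$, and $h$ is a local field. The forward and backward spin densities at the impurity are ${\bf s}_F=\frac12\sum_r\psi_r^\dagger\boldsymbol{\tau}\psi_r$ and ${\bf s}_B=\frac12\sum_r\psi_r^\dagger\boldsymbol{\tau}\psi_{-r}$, where $r=\pm$ labels right and left movers. An isotropic contact exchange has all four couplings equal to $J$, and is ferromagnetic for $J<0$.

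We use the standard bosonized form of (\ref{ferm}). Write $\psi_{r\sigma}=(2\pi\alpha)^{-1/2}k_{r\sigma}e^{i(\theta_\sigma+r\phi_\sigma)}$ with Majorana Klein factors $k_{r\sigma}$. The products $i\sigma^zk_{+\sigma}k_{-\sigma}$ are conserved. In each of their sectors we put $x=\phi_\uparrow$ and $y=-\phi_\downarrow$, up to shifts by $\pm\pi/4$. The usual rotation about $S^z$ \cite{emk} removes $J_F^z$ and leaves
\begin{equation}
H=H_0-\lambda_z\cos\phi_c\cos\phi_s+(\lambda_B\cos\phi_c+\lambda_F\cos\phi_s)(S^+e^{i\theta}+{\rm h.c.})-h\sigma^z ,
\label{ham}
\end{equation}
with $\phi_c=x-y$, $\phi_s=x+y$, $\lambda_z=J_B^z/2\pi\alpha$ and $\lambda_{B,F}=J^\perp_{B,F}/2\pi\alpha$. For isotropic exchange this is Eq.~(2.18) of Ref.~\cite{ek} without potential scattering, up to a rotation and the shift $\phi_s\to\phi_s+\pi$. The fields are
\begin{equation}
\phi_c=x_0-y_0+\sqrt K\,\zeta_1,\qquad \phi_s=x_0+y_0+\zeta_2,\qquad \theta=\sqrt g\,\zeta_3,\qquad g=\Big(1-\frac{J_F^z}{2\pi v_s}\Big)^2,
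\end{equation}
where $v_s$ is the spin velocity and
\[
\zeta_j=\sum_{n\ge1}\Big(\frac{e^{-n\Delta}}{n}\Big)^{1/2}(b_{jn}+b_{jn}^\dagger),\qquad H_0=\sum_{j,n}n\Delta\,b^\dagger_{jn}b_{jn}.
\]
All modes have the same frequency cutoff, which is our unit of energy. Traces are averaged uniformly over the static phases $x_0,y_0\in[0,2\pi)$, and the thermodynamic limit $\Delta\to0$ is taken at fixed $\beta=1/T$. Everything proved below refers to the model (\ref{ham}) so defined.

Screening is measured by $m=\langle\sigma^z\rangle$ and $C(\tau)=\langle\sigma^z(\tau)\sigma^z(0)\rangle$. By the spectral representation, $C$ is nonincreasing on $[0,\beta/2]$ and $m^2\le C\le1$. A free or partially screened moment corresponds to a nonzero long-time limit of $C$ at $T=h=0$. Our main result excludes this. It involves the exponent
\begin{equation}
\eta(K)=\sqrt K\,{\rm artanh}\sqrt K=K+\tfrac13K^2+\tfrac15K^3+\cdots .
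\end{equation}

\medskip\noindent{\it Theorem.} Fix $0<K<1$, $\kappa>0$, $\epsilon>0$ and $\Lambda\ge1$. There are constants $A,\gamma>0$, depending only on these four numbers, with the following property. If
\begin{equation}
|\lambda_F|\le|\lambda_B|\le\Lambda,\qquad \lambda_B\ne0,\qquad |\lambda_z|\le\Lambda,\qquad g+\eta(K)+\kappa+2\epsilon\le2,
\label{hyp}
\end{equation}
then for all $\beta$, $h$ and $0<\tau\le\min(\beta/2,1/|h|)$,
\begin{equation}
C(\tau)\le A\,(T_*\tau)^{-\gamma},\qquad T_*=|\lambda_B|^{2/\kappa}.
\label{main}
\end{equation}

\medskip
The signs of the couplings are arbitrary. In particular, an isotropic ferromagnetic contact exchange screens the spin whenever
\begin{equation}
J<0,\qquad \Big(1+\frac{|J|}{2\pi v_s}\Big)^2<2-\eta(K).
\label{iso}
\end{equation}
This interval is nonempty for $K<K_*=0.6948\ldots$, where $\eta(K_*)=1$. At $K=1/2$ it contains $0<|J|/2\pi v_s\le0.17$.

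The proof compares the cost of reversing the spin over a long time with the number of ways of doing so. This is the energy-entropy argument of Thouless \cite{thouless}. Its sharp rigorous versions, for the inverse-square Ising chain and the spin-boson model \cite{accn}, rest on correlation inequalities. These are not available here, because for ferromagnetic exchange the Coulomb gas of (\ref{ham}) has negative terms from order $\lambda_B\lambda_F\lambda_z$ on. We first regroup the terms into positive weights and bound them from above. We then estimate the cost of a pair of spin flips by analytic continuation, and their entropy by a counting lemma. Throughout, $A$ denotes constants that depend only on $K,\kappa,\epsilon,\Lambda$ and may change from line to line.

\medskip
Step (i): Positive weights. The overall sign of the spin-flip term is immaterial, and $\phi_s\to\phi_s+\pi$ reverses both $\lambda_F$ and $\lambda_z$. We may therefore assume $0\le\lambda_F\le\lambda_B$. We expand the partition function $Z$, divided by that of $H_0$, in the spin-flip term \cite{ayh}. A spin history is a function $s(t)=\pm1$ on a circle of length $\beta$, with finitely many jumps, which we call kinks. The impurity terms in (\ref{ham}) are bounded, so the expansion converges uniformly in $\Delta$.

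After the phase average only increments of the $\zeta_j$ occur. In the limit $\Delta\to0$ each $\zeta_j$ becomes a periodic Gaussian process $\zeta$ with
\begin{equation}
V(t)=\langle[\zeta(t)-\zeta(0)]^2\rangle=2\int_0^\infty\frac{d\omega}{\omega}\,e^{-\omega}\,\frac{(1-e^{-\omega t})(1-e^{-\omega(\beta-t)})}{1-e^{-\omega\beta}}
\end{equation}
for $0\le t\le\beta$, extended periodically. The function $V$ is concave on $(0,\beta)$. The last fraction lies between $\frac12(1-e^{-\omega t})$ and $1-e^{-\omega t}$ for $t\le\beta/2$, so
\begin{equation}
\ln(1+t)\le V(t)\le2\ln(1+t),\qquad 0\le t\le\beta/2 .
\label{vbound}
\end{equation}
We choose $\zeta$ to have zero time average. Its Fourier coefficients at Matsubara frequencies $\nu\neq0$ then satisfy
\begin{equation}
\langle|\zeta_\nu|^2\rangle=\frac2\beta\int_0^\infty\frac{e^{-\omega}d\omega}{\omega^2+\nu^2}\ge\frac1{\beta(1+\nu^2)} .
\label{four}
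\end{equation}

The field $\theta$ and the local field give a history the factor $e^{-S[s]}$, where
\[
S[s]=\frac g4\int_{s(t)=1}dt\int_{s(t')=-1}dt'\,[-V''(t-t')]-h\int s\,dt .
\]
Let $s^{ab}$ be the history $s$ reversed on $(a,b)$. Only pairs $t,t'$ with exactly one point in $(a,b)$ are affected, and $-V''\ge0$. Hence
\begin{equation}
S[s^{ab}]\le S[s]+gL+2|h|(b-a),\qquad L=\tfrac12V(b-a).
\label{action}
\end{equation}

The remaining couplings factorize in $x$ and $y$:
\begin{align*}
\cos\phi_c\cos\phi_s&=\tfrac12(\cos2x+\cos2y),\\
\lambda_B\cos\phi_c+\lambda_F\cos\phi_s&=(\lambda_B+\lambda_F)\cos x\cos y+(\lambda_B-\lambda_F)\sin x\sin y .
\end{align*}
We label each kink $t_i$ by one of the functions $f_i=\sqrt{\lambda_B+\lambda_F}\,\cos$ or $f_i=\sqrt{\lambda_B-\lambda_F}\,\sin$, and denote a labelled history by $\Gamma$. The symbol $\int d\Gamma$ stands for the sum over $s(0)$, the number of kinks and their labels, together with the integral over the ordered kink times. The fields $x$ and $y$ then contribute the average of $\Phi_\Gamma(x)\Phi_\Gamma(y)$, where
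\[
\Phi_\Gamma(x)=\prod_if_i(x(t_i))\,\exp\Big[\frac{\lambda_z}2\int\cos2x(t)\,dt\Big].
\]
For $K<1$ we can write
\begin{equation}
x=w+\chi,\quad y=w+\chi',\qquad w=\tfrac12\sqrt{1-K}\,\zeta,\quad \chi=x_0+\sqrt{K/2}\,\zeta',\quad\chi'=y_0+\sqrt{K/2}\,\zeta'',
\end{equation}
with independent copies $\zeta,\zeta',\zeta''$. Indeed, $x-y$ and $x+y$ are then independent and have the required variances. Denoting Gaussian and phase averages by $E$, we find that
\begin{equation}
\mu(\Gamma)=Z^{-1}e^{-S[s]}\,E_w\big[\,(E_\chi\Phi_\Gamma(w+\chi))^2\,\big]
\end{equation}
is a probability density for either sign of $\lambda_z$. This is a bosonized form of Lieb's spin-reflection positivity \cite{lieb}.

Let $0\le W(\Gamma)\le1$ be any weight. For functionals $F_\Gamma(x)$ we define the seminorm
\begin{equation}
\|F\|^2=Z^{-1}\int d\Gamma\,W(\Gamma)\,e^{-S[s]}\,E_w\big|E_\chi F_\Gamma(w+\chi)\big|^2 .
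\label{norm}
\end{equation}
Thus $\|\Phi\|^2$ is the mean of $W$ under $\mu$.

\medskip
Step (ii): Upper bounds. Write $x_a=x(a)$ and $x_b=x(b)$. Let $G(x)$ be a product of a trigonometric function of $x_a$ and one of $x_b$, each of modulus at most one, and let $v$ be a real continuous periodic function. We claim that
\begin{equation}
\|G\,\Phi(\cdot+v)\|\le1,\qquad 
\|G\,[\Phi(\cdot+v)-\Phi]\|^2\le A\Big[\int v^2dt+\Big(\int|v|\,dt\Big)^2\Big].
\label{hold}
\end{equation}
By positivity it suffices to take $W=1$. Consider
\[
{\cal Z}[v_1,v_2]=\int d\Gamma\,e^{-S[s]}\,E\big[G(x)\overline{G(y)}\,\Phi_\Gamma(x+v_1)\Phi_\Gamma(y+v_2)\big].
\]
At finite $\Delta$ this is a time-ordered trace with bounded operators inserted at $a$ and $b$. The phases in $H$ are replaced by $x_0+v_1(t)$ and $y_0+v_2(t)$.

Suppose first that $v_1,v_2$ are constant on intervals of lengths $\delta_k$. H\"older's inequality for traces \cite{simon} bounds the trace by the norms of the insertions times $\prod_kZ_k^{\delta_k/\beta}$. Here $Z_k$ is the partition function at the phases of the $k$th interval. All $Z_k$ have the same phase average $Z$, so the ordinary H\"older inequality gives $|{\cal Z}|\le Z$. Continuous shifts and the limit $\Delta\to0$ follow from the uniform convergence of the expansion. This proves the first bound.

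The left side of the second bound is $Z^{-1}\int_0^1\!\int_0^1\partial_{u_1}\partial_{u_2}{\cal Z}[u_1v,u_2v]\,du_1du_2$. The derivatives insert either $v\,\partial_xH$ and $v\,\partial_yH$ at two integrated times, or $v^2\partial_x\partial_yH$ at one. These derivatives of $H$ have norm at most $3\Lambda$, and the same trace inequality proves the claim.

\medskip
Step (iii): The cost of two spin flips. Adding kinks of the cosine type at $a$ and $b$ multiplies $\Phi$ by $(\lambda_B+\lambda_F)\cos x_a\cos x_b$. We need to limit the cancellations that this can produce in (\ref{norm}).

\medskip\noindent{\it Lemma 1.} There is $\gamma_1>0$, depending only on $K$ and $\epsilon$, such that for $1<b-a\le\beta/2$ and every weight $W$,
\begin{equation}
\|\Phi\|^2\le Ae^{-\gamma_1L}+e^{(\eta+\epsilon)L}\,{\cal N},\qquad {\cal N}=\|\cos x_a\cos x_b\,\Phi\|^2 .
\label{cost}
\end{equation}

\noindent{\it Proof.} Since $\|\Phi\|\le1$, we may assume that $L\ge1$ and
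\begin{equation}
{\cal N}\le e^{-(\eta+\epsilon)L},
\label{small}
\end{equation}
and must show that $\|\Phi\|^2\le Ae^{-\gamma_1L}$. Put $Q_a=\frac12(1+e^{-2ix_a})$, $Q_b=\frac12(1+e^{2ix_b})$ and
\[
\Psi=Q_aQ_b\Phi=e^{-i(x_a-x_b)}\cos x_a\cos x_b\,\Phi .
\]
We first show that $\Psi$ is small, and then remove the factors $Q_a$ and $Q_b$.

Let $u(t)=\frac K4[V(t-b)-V(t-a)]$ be the covariance of $\chi(t)$ with $\chi_a-\chi_b$. The variance of $\chi_a-\chi_b$ is $u(a)-u(b)=KL$. The function
\[
D_z(\Gamma,w)=E_\chi\big[e^{z(\chi_a-\chi_b)-z^2KL/2}\,\Psi_\Gamma(w+\chi)\big]
\]
is entire in $z=X+iY$. Shifting the Gaussian field $\chi$ by $Xu$ gives
\begin{equation}
D_z(\Gamma,w)=e^{KLY^2/2}\,E_\chi\big[e^{iY(\chi_a-\chi_b)}\Psi_\Gamma(w+\chi+Xu)\big].
\label{shift}
\end{equation}
Replacing $\chi_a-\chi_b$ by $x_a-x_b$ in the exponent changes only the phase of (\ref{shift}). Let $\|D_z\|^2$ denote (\ref{norm}) with $D_z$ in place of $E_\chi F$. Then (\ref{hold}) and the definition of $\Psi$ give
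\begin{equation}
\|D_{X+iY}\|^2\le e^{KLY^2},\qquad \|D_i\|^2=e^{KL}{\cal N},\qquad \|D_0\|=\|\Psi\| .
\label{three}
\end{equation}

Now decompose $w=w_\perp+\xi u$ with $\xi=(w_a-w_b)/KL$. The covariance of $w(t)$ with $\xi$ is proportional to $u(t)$, so $w_\perp$ is independent of $\xi$. The variance of $\xi$ is $1/(2cL)$, where
\[
c=K^2/(1-K).
\]
By (\ref{shift}), $D_z(\Gamma,w)=D_{z+\xi}(\Gamma,w_\perp)$. Let $P(z)$ be the integral of $|D_z(\Gamma,w_\perp)|^2$ over $\Gamma$ and $w_\perp$, with the weights of (\ref{norm}). Then
\begin{equation}
\|D_z\|^2=\sqrt{cL/\pi}\int e^{-cL\xi^2}P(z+\xi)\,d\xi .
\label{conv}
\end{equation}
The local average $\tilde P(z)=\int_{-1/L}^{1/L}P(z+\xi)\,d\xi$ is the squared norm of an entire function with values in a Hilbert space. Hence $\ln\tilde P$ is subharmonic. Restricting the integral in (\ref{conv}) to an interval of length $2/L$ and using (\ref{three}), we obtain
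\begin{equation}
\tilde P(X+iY)\le Ae^{KLY^2},\qquad \tilde P(X+i)\le A\,e^{L(K+cX^2)}{\cal N}.
\label{point}
\end{equation}
The first bound holds everywhere, and the second for $X$ in any fixed bounded interval.

To carry the second bound to the real axis, define $\rho_0$, $B>1$ and $f$ by
\[
\tanh\rho_0=\sqrt K,\qquad B^2\eta=\eta+\epsilon,\qquad f\sinh\rho_0=B .
\]
Consider the ellipse $z=i+f\cosh(\rho+i\vartheta)$, $0\le\rho\le\rho_0$. Its semiminor axis is $B$, and $\rho=0$ is the focal segment $z=X+i$, $|X|\le f$. On the ellipse let
\begin{equation}
U=\frac{Kf^2}4\Big\{\cosh2\rho-\cosh2\rho_0-2(\rho-\rho_0)\sinh2\rho_0-\cos2\vartheta\,[\cosh2(\rho-\rho_0)-1]\Big\}.
\end{equation}
This is the classical potential of a uniformly charged ellipse minus that of the equivalent charge on its focal segment. We need the following four properties.

(a) Since $|z-i|^2=\frac12f^2(\cosh2\rho+\cos2\vartheta)$, the function $U-\frac K2|z-i|^2$ is harmonic off the focal segment. So is $KY^2-U$.

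(b) $U=0$ on the boundary $\rho=\rho_0$.

(c) On the focal segment $X=f\cos\vartheta$, and
\[
U=Kf^2\rho_0\sinh\rho_0\cosh\rho_0-KX^2\sinh^2\rho_0=\eta+\epsilon-cX^2 .
\]

(d) The origin has $f\sinh\rho=1<B$ and $\cos2\vartheta=-1$. It is thus an interior point, and $U(0)>0$ by the strict convexity of $\cosh$.

By (a), the function $\ln\tilde P-L(KY^2-U)$ is subharmonic in the ellipse off the focal segment. On the boundary it is at most $\ln A$, by (b) and (\ref{point}). On the segment it is at most $\ln A+\ln{\cal N}+(\eta+\epsilon)L\le\ln A$, by (c), (\ref{point}) and (\ref{small}). The maximum principle \cite{ransford} gives $\tilde P(X)\le Ae^{-LU(X)}$ for real $X$ in the ellipse.

By (d) there is $X_0>0$, depending only on $K$ and $\epsilon$, such that $U(X)\ge U(0)/2$ for $|X|\le X_0$. In (\ref{conv}) with $z=0$, cover the real axis by intervals of length $2/L$. For those centered in $[-X_0,X_0]$ use the bound just proved. For the others use $\tilde P\le A$ and the Gaussian factor. The result is
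\begin{equation}
\|\Psi\|^2\le AL^{3/2}\big(e^{-LU(0)/2}+e^{-cLX_0^2/2}\big).
\label{psi}
\end{equation}

It remains to remove $Q_a$ and $Q_b$. We show that, for $G=1$ or $G=Q_b$,
\begin{equation}
\|G\Phi\|\le A\,d^{1/4},\qquad d=\|Q_aG\Phi\|\le1 .
\label{local}
\end{equation}
Let $v$ be the tent function centered at $a$ with half-width $\delta\le1$ and height $\sqrt\delta$. It vanishes at $b$, and $\int(v^2+\dot v^2)\,dt\le3$. Its time average can be absorbed in $x_0$, and the rest is a shift of $w$. By (\ref{four}), the Cameron-Martin norm of this shift satisfies
\[
|v|^2=\sum_{\nu\ne0}\frac{|v_\nu|^2}{\langle|w_\nu|^2\rangle}\le\frac{12}{1-K}.
\]
The Gaussian shift formula and the Schwarz inequality give $\|F(\cdot+v)\|^2\le e^{|v|^2/2}\|F\|\,\|F(\cdot+2v)\|$. With $F=Q_aG\Phi$ and the first bound in (\ref{hold}), this yields $\|(Q_aG\Phi)(\cdot+v)\|\le A\sqrt d$.

Next we use the identity
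\[
\tfrac12\big(e^{-2i\sqrt\delta}-1\big)e^{-2ix_a}G\Phi=(Q_aG\Phi)(\cdot+v)-Q_aG\Phi-Q_a(\cdot+v)\,G\,[\Phi(\cdot+v)-\Phi].
\]
By the second bound in (\ref{hold}), the last term has norm at most $A\delta$. Therefore
\[
\|e^{-2ix_a}G\Phi\|\le A\,\delta^{-1/2}(\sqrt d+\delta).
\]
We choose $\delta=\sqrt d$, or let $\delta\to0$ if $d=0$. Since $G\Phi=2Q_aG\Phi-e^{-2ix_a}G\Phi$, we obtain (\ref{local}). The same argument applies at $b$. Hence $\|\Phi\|\le A\|Q_b\Phi\|^{1/4}\le A\|\Psi\|^{1/16}$, and (\ref{psi}) completes the proof. $\square$

\medskip
Step (iv): The entropy of two spin flips. An inserted kink can be lost among the kinks already present, so that many insertions may produce the same history. The next lemma shows that this overcounting is small if the history is magnetized.

Fix an integer $R\ge2$ and an interval $I$ of length $r$. Divide $I$ into $R$ equal blocks, divide each of these in the same way, and stop after $n$ generations. We call the $R^n$ smallest blocks cells. Given $s$ on $I$, let $\bar s=s$ on cells without kinks and $\bar s=0$ on the other cells. Let $\bar M$ be the average of $\bar s$ over $I$. Write $s^a$ for $s$ reversed to the right of $a$. Kinks on cell boundaries have measure zero and are ignored.

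\medskip\noindent{\it Lemma 2.} There is a weight $0\le W_I(s,a)\le1$, depending only on $s$ restricted to $I$ and even in $s$, such that for every $s$,
\begin{equation}
\sum_{{\rm kinks}\ a\in I\ {\rm of}\ s}W_I(s^a,a)\le1,\qquad \frac1r\int_IW_I(s,a)\,da\ge4^{-n}|\bar M|^q,\qquad q=1+R\ln R .
\label{kraft}
\end{equation}

\noindent{\it Proof.} Call a block other than a cell {\it aligned} if the averages of $\bar s$ over its $R$ children are all positive or all negative. Give it the factor $1/4$ if it is aligned and $1/(2R)$ otherwise. Set $W_I(s,a)=0$ if the cell of $a$ contains a kink of $s$. Otherwise let $W_I(s,a)$ be the product of the factors of the $n$ larger blocks that contain $a$, including $I$. We prove both bounds for every block, by induction on $n$.

The first bound is a Kraft inequality \cite{ct}. In a single cell at most one kink contributes, namely a kink that is alone there. In a larger block, suppose that $a$ lies in child $i$ and that the block is aligned for $s^a$. Then the averages of $\bar s$ have one strict sign $\sigma_i$ on the children to the left of $i$, and the sign $-\sigma_i$ on those to the right.

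At most two indices have this property. For if $i<j<k$ had it, child $i$ would give $\sigma_j=\sigma_k$, child $k$ would give $\sigma_i=\sigma_j$, and child $j$ would give $\sigma_k=-\sigma_i$. So at most two children can carry the factor $1/4$, and the others carry $1/(2R)$. By induction the sum is at most $2/4+R/(2R)=1$.

For the second bound, let $\bar W$ be $4^n$ times the average of the weight over the block. In a cell, $\bar W=|\bar M|\in\{0,1\}$. In a larger block, let $\bar M_k$ be the averages of $\bar s$ over the children. If the block is aligned, induction and convexity give $\bar W\ge R^{-1}\sum_k|\bar M_k|^q\ge|\bar M|^q$. If it is not, some child has $\bar M_k\bar M\le0$, and the other $R-1$ children satisfy $\sum|\bar M_k|\ge R|\bar M|$. Then
\[
\bar W\ge\frac2R\cdot\frac1R\sum_k|\bar M_k|^q\ge\frac2R\Big(\frac R{R-1}\Big)^{q-1}|\bar M|^q\ge|\bar M|^q ,
\]
because $(R/(R-1))^R\ge e$. $\square$

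\medskip
Step (v): Proof of the theorem. For bounded $\tau$ the claim follows from $C\le1$ and $T_*\le\Lambda^{2/\kappa}$, so let $\tau=3r$ with $r>1$. Take $I=(0,r)$ and $I'=(2r,3r)$, and let $n$ be the least integer with $R^n\ge r^2$. For $a\in I$ and $b\in I'$ we use the weight
\[
W_{ab}(\Gamma)=W_I(s,a)\,W_{I'}(s,b)
\]
in (\ref{norm}). Denote $\|\Phi\|^2$ and ${\cal N}$ for this weight by $\Omega_{ab}$ and ${\cal N}_{ab}$.

Let $\Gamma^{ab}$ be obtained from $\Gamma$ by reversing the spin on $(a,b)$, with both new kinks of the cosine type. The map $(\Gamma,a,b)\mapsto\Gamma^{ab}$ identifies $d\Gamma\,da\,db$ with the measure on histories with two marked kinks of this type. On $I'$, reversal to the left of $b$ differs from reversal to the right of $b$ only by an overall sign. The first bound in (\ref{kraft}), applied on both intervals, therefore gives
\[
\int_Ida\int_{I'}db\int d\Gamma\,W_{ab}(\Gamma)\,\mu(\Gamma^{ab})\le\int d\Gamma\,\mu(\Gamma)=1 .
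\]
By (\ref{action}), (\ref{vbound}) and $|h|\tau\le1$, the inner integral is at least $\lambda_B^2e^{-2}(1+\tau)^{-g}{\cal N}_{ab}$. Moreover $\frac12\ln(1+r)\le L\le\ln(1+\tau)$, so Lemma 1 yields
\begin{equation}
\frac1{r^2}\int_Ida\int_{I'}db\;\Omega_{ab}\le A\,\tau^{-\gamma_1/2}+A\,\lambda_B^{-2}\,\tau^{\,g+\eta+\epsilon-2}.
\label{upper}
\end{equation}

For a lower bound, let $M$ and $M'$ be the averages of $s$ over $I$ and $I'$, and let $\bar M$ and $\bar M'$ be those of $\bar s$. Since $C$ is nonincreasing, $\langle MM'\rangle_\mu\ge C(\tau)$. The mean number of kinks per unit time is minus the thermal average of the spin-flip term in (\ref{ham}), and so is at most $2\Lambda$. Each kink spoils at most one cell, whence $\langle|M-\bar M|\rangle_\mu\le2\Lambda r/R^n\le2\Lambda/r$, and likewise for $M'$. The second bound in (\ref{kraft}) and Jensen's inequality now give
\begin{equation}
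\frac1{r^2}\int_Ida\int_{I'}db\;\Omega_{ab}\ge16^{-n}\big\langle|\bar M\bar M'|^q\big\rangle_\mu\ge16^{-n}\Big[C(\tau)-\frac{4\Lambda}r\Big]_+^q .
\label{lower}
\end{equation}

We have $16^n\le16\,r^{2\ln16/\ln R}$. Fix $R$ so large that $2\ln16/\ln R\le\min(\epsilon,\gamma_1/4)$. Then (\ref{upper}), (\ref{lower}) and (\ref{hyp}) imply
\[
\Big[C(\tau)-\frac{12\Lambda}\tau\Big]_+^q\le A\,\tau^{-\gamma_1/4}+A\,(T_*\tau)^{-\kappa}.
\]
Since $T_*\le\Lambda^{2/\kappa}$ and $C\le1$, this is (\ref{main}) with $\gamma=\min(1,\kappa,\gamma_1/4)/q$. $\square$

\medskip
We turn to the consequences for the impurity. Taking $\tau=\min(\beta/2,1/|h|)$ and using $m^2\le C(\tau)$, we find
\begin{equation}
|m|\le A\left[\frac{\max(T,|h|)}{T_*}\right]^{\gamma/2}.
\end{equation}
The magnetization thus vanishes as $T,h\to0$, in either order. At $h=0$ the local susceptibility is $\chi_{\rm loc}=\frac14\int_0^\beta C(\tau)\,d\tau$. Since $C(\beta-\tau)=C(\tau)$ and $\gamma<1$,
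\begin{equation}
T\chi_{\rm loc}\le A\,(T/T_*)^{\gamma}.
\end{equation}
No fraction of the free-spin Curie constant $\frac14$ survives at zero temperature.

These bounds also locate the onset of screening. For isotropic exchange, fix any $\kappa<1-\eta(K)$. Then (\ref{hyp}) holds with a fixed $\epsilon$ for all small $|J|$, so that $A$ and $\gamma$ do not depend on $J$. The moment is therefore quenched once $T\ll|J|^{2/\kappa}$, and in this sense $T_K\ge{\rm const}\,|J|^{2/\kappa}$. The limiting exponent $2/(1-\eta)$ agrees with the scaling prediction $2/(1-K)$ \cite{lt,fn} to first order in $K$.

A simple picture lies behind the result. For contact exchange a spin flip has the amplitude $\cos x\cos y$. Ferromagnetic longitudinal backscattering drives $x$ and $y$ toward the zeros of the cosine, which suppresses the flips. In a Fermi gas $x$ and $y$ fluctuate independently, and the suppression wins. Repulsion gives them the common component $w$, so that the weight of a history becomes an average of a square. Lemma 1 shows that this average limits the suppression. Two flips a time $\tau$ apart then cost at most about $\tau^{-g-\eta}$, and there are $\tau^2$ ways of placing them.

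The theorem has definite limits. It covers $K<K_*$, which includes the exponents of the strongly repulsive Hubbard chain and $\delta$-potential gas, where $K$ approaches $1/2$ \cite{schulz}. It is, however, a statement about their Luttinger liquid description (\ref{ham}), without bulk backscattering or potential scattering. In particular it does not apply to the reflecting wall of Ref.~\cite{wv}. The number $K_*$ comes from the worst case allowed by the maximum principle, and we do not expect a transition there. Finally, our exponent $\gamma$ is small. We have not shown that the susceptibility stays finite, and we do not determine the specific heat.

In summary, a spin-$\frac12$ impurity in a Luttinger liquid with $K<0.694$ is completely screened by an isotropic ferromagnetic exchange throughout the interval (\ref{iso}). The impurity may transmit electrons, and no relation between the exchange and the bulk interaction is required. The Curie constant and the zero-field magnetization vanish with power-law bounds, and the Kondo scale is at least a power of the coupling. This proves the screening conjecture of Furusaki and Nagaosa for strong repulsion. Extending it to $K_*\le K<1$ remains an open problem.

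\begin{thebibliography}{99}
\bibitem{ayh} P. W. Anderson, G. Yuval, and D. R. Hamann, Phys. Rev. B {\bf 1}, 4464 (1970).
\bibitem{ll} F. D. M. Haldane, J. Phys. C {\bf 14}, 2585 (1981); J. Voit, Rep. Prog. Phys. {\bf 58}, 977 (1995).
\bibitem{kf} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992).
\bibitem{lt} D.-H. Lee and J. Toner, Phys. Rev. Lett. {\bf 69}, 3378 (1992).
\bibitem{fn} A. Furusaki and N. Nagaosa, Phys. Rev. Lett. {\bf 72}, 892 (1994).
\bibitem{fj} P. Fr\"ojdh and H. Johannesson, Phys. Rev. Lett. {\bf 75}, 300 (1995).
\bibitem{wv} Y. Wang and J. Voit, Phys. Rev. Lett. {\bf 77}, 4934 (1996); cond-mat/9609171.
\bibitem{open} Y. Wang, J. Dai, Z. Hu, and F.-C. Pu, Phys. Rev. Lett. {\bf 79}, 1901 (1997); Y. Wang and U. Eckern, Phys. Rev. B {\bf 59}, 6400 (1999).
\bibitem{lb} Y.-Q. Li and P.-A. Bares, {\it Hubbard chain with a Kondo impurity}, cond-mat/9810310.
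\bibitem{ek} R. Egger and A. Komnik, Phys. Rev. B {\bf 57}, 10620 (1998); equation numbers refer to cond-mat/9709139.
\bibitem{kim} M. D. Kim, C. K. Kim, K. Nahm, and C.-M. Ryu, cond-mat/0103153.
\bibitem{maki} J. Maki, L. Stocker, and O. Zilberberg, arXiv:2601.11449.
\bibitem{emk} V. J. Emery and S. Kivelson, Phys. Rev. B {\bf 46}, 10812 (1992).
\bibitem{thouless} D. J. Thouless, Phys. Rev. {\bf 187}, 732 (1969); B. Simon and A. D. Sokal, J. Stat. Phys. {\bf 25}, 679 (1981).
\bibitem{accn} M. Aizenman, J. T. Chayes, L. Chayes, and C. M. Newman, J. Stat. Phys. {\bf 50}, 1 (1988); H. Spohn, Commun. Math. Phys. {\bf 123}, 277 (1989).
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989). For its use with either sign of the exchange in half-filled Kondo lattices, see T. Yanagisawa and Y. Shimoi, Phys. Rev. Lett. {\bf 74}, 4939 (1995).
\bibitem{simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).
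\bibitem{ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).
\bibitem{ct} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006).
\bibitem{schulz} H. J. Schulz, Phys. Rev. Lett. {\bf 64}, 2831 (1990).
\end{thebibliography}

\end{document}
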